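\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Passing one half in the Gasca--Maeztu conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of $\binom{n+2}{2}$ points in the plane is a $GC_n$ set if, for each of its points, some $n$ lines miss that point and contain all the others. In 1982 Gasca and Maeztu conjectured that every $GC_n$ set has $n+1$ collinear points. The pigeonhole principle provides $\frac{n+3}{2}$.

We improve the leading coefficient. There is an absolute constant $c>0$ such that every $GC_n$ set in characteristic zero has more than $(\frac12+c)n$ points on a line. In fact, there are more than $cn$ such lines. The constant is very small, and the conjecture itself remains open.

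The proof rests on a finiteness theorem for covers by lines. If a set of $\binom{n+2}{2}$ points has no line with much more than $n/2$ points, then up to small changes it has only boundedly many covers by $n$ lines missing one point.
\end{abstract}

\section{Introduction}

In one variable, the fundamental polynomials of Lagrange interpolation are products of linear factors. Chung and Yao \cite{CY} singled out the planar sets with the same property. A set $X$ of $\binom{n+2}{2}$ points, called \emph{nodes}, is a \emph{$GC_n$ set} if for every $p\in X$ there is a product of $n$ linear forms that vanishes on $X\setminus\{p\}$ but not at $p$.

No line contains more than $n+1$ nodes of a $GC_n$ set. The \textsc{Gasca--Maeztu Conjecture} \cite{GM} predicts that some line contains exactly $n+1$. Deleting this line would leave a $GC_{n-1}$ set, so every $GC_n$ set could be built one line at a time; see \cite{CG,dB} for background. The conjecture was proved for $n=4$ by Busch \cite{Bu}, and for $n=5$ by Hakopian, Jetter and Zimmermann \cite{HJZ}. A step towards $n=6$ is taken in \cite{HVV}. For general $n$, much of the structure theory assumes the conjecture, cf.~\cite{HV}.

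Unconditionally, the $n$ lines attached to a node contain $n(n+3)/2$ nodes, so one of them contains at least $(n+3)/2$. We know of no earlier bound with a larger leading coefficient. If this bound were nearly attained, every node would give an almost exact partition of $X$ into $n$ collinear sets of almost equal size. This suggests two questions:
\begin{enumerate}
\item \emph{(Global problem)} How many essentially different partitions of this kind can a planar set have?
\item \emph{(Local problem)} How many nodes can give essentially the same partition?
\end{enumerate}

Call $X$ \emph{$\eps$-level} if any $a\le n$ lines have at most $an/2+\eps n^2$ incidences with $X$. A \emph{cover} of $X$ is a set of $n$ lines that misses exactly one node. Our answer to the global problem does not use the $GC_n$ property.

\medskip
\noindent\textbf{Theorem} (Theorem \ref{thm:covers}) For every $\eta>0$ there are $\eps>0$ and $K$, independent of $n$, with the following property. In characteristic zero, among any $K+1$ covers of an $\eps$-level set of $\binom{n+2}{2}$ points, two differ in at most $\eta n$ lines.
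\medskip

The closest earlier statements concern nets. A nontrivial complex net partitions $n^2$ points into $n$ lines in at most four ways, by work of Pereira--Yuzvinsky, Stipins and Yuzvinsky; see \cite{PY,Yu}. There the points form a complete intersection, and the partitions belong to one pencil of curves. Here only about half of the intersection points of two disjoint covers are nodes, so we have no pencil to work with.

As for the local problem, we show that in an $\eps$-level $GC_n$ set at most $32\eps^2n^2$ nodes can give essentially the same cover (Proposition \ref{prp:local}). For small $\eps$, the two answers together do not account for all the nodes. This yields:

\medskip
\noindent\textbf{Main Theorem} (Theorem \ref{thm:main}) There is an absolute constant $c>0$ such that the following holds for every $n\ge1$ and every $GC_n$ set over a field of characteristic zero.
\begin{enumerate}
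\item[(A)] More than $cn$ lines contain more than $(\frac12+c)n$ nodes each.
\item[(B)] For real $GC_n$ sets one can take $c=10^{-16}$.
\end{enumerate}

This falls well short of the conjecture, which asks for the coefficient $1$. It does show that the pigeonhole bound is not asymptotically sharp. The number of lines in (A) has the right order of magnitude, by Lemma \ref{lem:long}.

The main tool is a graph on the lines that contain many nodes, in which two lines are joined if they meet at a node of bounded multiplicity. By the Szemer\'edi--Trotter theorem this graph has $O(n)$ vertices. A cover spans very few edges, whereas every vertex outside the cover has many neighbors in it. Hence a bounded random sample of the cover determines it approximately.

\begin{remark}
Recovering an independent set from a small ``fingerprint'' is an idea of Kleitman and Winston \cite{KW}, which underlies the container method \cite{BMS,SaT}. We use it in a random sampling form, as in property testing \cite{GGR}. The only results that we quote without proof in the main argument are the incidence bounds of Theorem \ref{thm:ST}.
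\end{remark}

\section{Glossary}

Unless stated otherwise, $\K$ is a field of characteristic zero, $n\geq1$, and $X\subset\PP^2(\K)$ is a set of
\[N=\binom{n+2}{2}=\frac{n^2}{2}+\frac{3n}{2}+1\]
nodes. For a line $\ell$ we write $k(\ell)=|\ell\cap X|$. The symmetric difference of two sets is denoted by $A\sd B$.

We say that $X$ is \emph{$\eps$-level} if
\begin{equation}\label{eq:level}
\sum_{\ell\in A}k(\ell)\ \le\ \frac{|A|\,n}{2}+\eps n^2
\qquad\text{for every set $A$ of at most $n$ lines.}
\end{equation}

A \emph{cover} of $X$ is a set $A$ of $n$ distinct lines whose union contains every node except one, say $p$. For $q\in X$, let $m_A(q)$ be the number of lines of $A$ through $q$. The node $q$ is \emph{simple} for $A$ if $m_A(q)=1$. The \emph{excess} of $A$ is
\[e(A)=\sum_{q\ne p}\bigl(m_A(q)-1\bigr)=\sum_{\ell\in A}k(\ell)-(N-1).\]
If $X$ is $\eps$-level and $A$ is a cover, then \eqref{eq:level} gives
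\begin{equation}\label{eq:excess}
0\le e(A)\le \eps n^2-\frac{3n}{2};\qquad\text{in particular, }\ \eps n\ge\frac32 .
\end{equation}

Now let $X$ be a $GC_n$ set. For $p\in X$, let $f_p$ be a product of $n$ linear forms that vanishes on $X\setminus\{p\}$ but not at $p$. Evaluation at the nodes shows that the $f_p$ are linearly independent. So they are a basis of the forms of degree $n$, and no nonzero form of degree $n$ vanishes on $X$. The factors of $f_p$ define distinct lines: otherwise, replacing a repeated factor by a linear form vanishing at $p$, we would get a form of degree $n$ vanishing on $X$. These lines therefore form a cover, which we denote by $A_p$. A line through $p$ meets each line of $A_p$ once, so it contains at most $n+1$ nodes.

\begin{theorem}[Szemer\'edi--Trotter \cite{SzT}, T\'oth \cite{To}, Zahl \cite{Za}, Ackerman \cite{Ac}]\label{thm:ST}
There is an absolute constant $\gamma$ such that $N$ points and $M$ lines in $\mathbb C^2$ have at most
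\[\gamma\bigl((NM)^{2/3}+N+M\bigr)\]
incidences. In $\mathbb R^2$ they have at most $2.44\,(NM)^{2/3}+N+M$ incidences.
\end{theorem}

Both bounds hold in the projective plane, since a general line can be sent to infinity. The first one holds over any $\K$ of characteristic zero, because a finite configuration is defined over a finitely generated field, which embeds in $\mathbb C$.

\section{From covers to graphs}

In this section $X$ need not be a $GC_n$ set. A line is \emph{long} if it contains at least $2n/5$ nodes, and \emph{short} otherwise.

\begin{lemma}\label{lem:long}
There is an absolute integer constant $C\ge64$ such that, for $n\ge1000\,C$, there are fewer than $Cn$ long lines. If $\K=\mathbb R$, one can take $C=64$.
\end{lemma}

\begin{proof}
Choose an integer $C\ge 64$ with $\frac25C>\gamma(C^{2/3}+2)$. Any $Cn$ long lines would have at least $\frac25Cn^2$ incidences with $X$. But $N\le n^2$ and $Cn\le n^2$, so Theorem \ref{thm:ST} allows at most $\gamma(C^{2/3}+2)n^2$.

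If $\K=\mathbb R$ and $n\ge64000$, then $N\le0.501\,n^2$ and $64n\le0.001\,n^2$. Any $64n$ long lines would have at least $25.6\,n^2$ incidences, whereas Theorem \ref{thm:ST} allows at most
\[\bigl(2.44\,(0.501\cdot64)^{2/3}+0.502\bigr)n^2<25.2\,n^2.\qedhere\]
\end{proof}

From now on $C$ is the constant of Lemma \ref{lem:long}.

\medskip
\textbf{The graph.} A node is \emph{heavy} if it lies on more than $16C$ long lines, and \emph{light} otherwise. Let $G(X)$ be the simple graph whose vertices are the long lines, and in which two lines are adjacent if and only if they meet at a light node. Note that $G(X)$ does not depend on the choice of a cover. For a cover $A$, let $A^*$ be the set of its long lines.

\begin{lemma}\label{lem:graph}
Let $X$ be $\eps$-level, with $\eps\le\frac{1}{700\,C}$, and let $A$ be a cover of $X$. Then
\begin{enumerate}
\item[\rm(i)] $G(X)$ has fewer than $Cn$ vertices, and $|A\setminus A^*|\le10\eps n$.
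\item[\rm(ii)] Every vertex of $G(X)$ outside $A^*$ has at least $n/3$ neighbors in $A^*$.
\item[\rm(iii)] At most $16C\eps n^2$ ordered pairs of lines of $A^*$ are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
\textsc{Part} (i): By \eqref{eq:excess} we have $n\ge\frac{3}{2\eps}\ge1000\,C$, so Lemma \ref{lem:long} applies. Put $s=|A\setminus A^*|$. Applying \eqref{eq:level} to $A^*$, we get
\[\frac{n^2}{2}\le\sum_{\ell\in A}k(\ell)\le\frac{2sn}{5}+\frac{(n-s)n}{2}+\eps n^2,\]
that is, $s\le10\eps n$.

\medskip
\noindent\textsc{Part} (ii): Let $\ell\notin A$ be a long line. Each heavy node on $\ell$ lies on at least $16C$ other long lines, and each of the other long lines meets $\ell$ only once. By part (i), $\ell$ contains at most $n/16$ heavy nodes. After discarding these and the node missed by $A$, at least
\[\frac{2n}{5}-\frac{n}{16}-1=\frac{27n}{80}-1\]
nodes of $\ell$ remain. Choose a line of $A$ through each of them. The chosen lines are distinct, because $\ell\notin A$. At most $10\eps n$ of them are short, and the others are neighbors of $\ell$ in $A^*$. Since $1\le\eps n$ and $11\eps\le\frac1{240}$, the number of these neighbors is at least
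\[\frac{27n}{80}-11\eps n\ \ge\ \frac n3 .\]

\medskip
\noindent\textsc{Part} (iii): Suppose that a light node $q$ lies on exactly $m\ge2$ lines of $A^*$. It accounts for $m(m-1)$ ordered pairs. Since $m\le16C$ and $m\le m_A(q)$, this is at most $16C\,(m_A(q)-1)$. The total is therefore at most $16C\,e(A)$, and we conclude by \eqref{eq:excess}.
\end{proof}

\begin{theorem}\label{thm:covers}
Let $0<\eta\le1$, and let $j$ be a positive integer with $C(2/3)^j\le\eta/5$. Suppose that $X$ is $\eps$-level, with
\[\eps\le\frac{\eta}{700\,jC}.\]
If $A_1,\dots,A_K$ are covers of $X$ such that $|A_a\sd A_b|>\eta n$ for all $a\ne b$, then $K\le4C^j$.
\end{theorem}

\begin{proof}
For a sequence $\sigma=(\ell_1,\dots,\ell_j)$ of vertices of $G(X)$, with repetitions allowed, set
\[B(\sigma)=\{\text{vertices of $G(X)$ adjacent to none of $\ell_1,\dots,\ell_j$}\}.\]
This set depends only on $X$ and $\sigma$. We call $\sigma$ a \emph{fingerprint} of a cover $A$ if
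\[|A\sd B(\sigma)|\le\frac{\eta n}{2}.\]

We claim that every cover $A$ has at least $n^j/4$ fingerprints. Choose $\ell_1,\dots,\ell_j$ independently and uniformly from $A^*$. By Lemma \ref{lem:graph}(i) we have $n/2\le|A^*|\le n$. As $B(\sigma)$ consists of long lines,
\begin{equation}\label{eq:three}
|A\sd B(\sigma)|=|B(\sigma)\setminus A^*|+|A^*\setminus B(\sigma)|+|A\setminus A^*|.
\end{equation}
By Lemma \ref{lem:graph}(ii), a given vertex outside $A^*$ is adjacent to $\ell_i$ with probability at least $1/3$. So it belongs to $B(\sigma)$ with probability at most $(2/3)^j$, and
\begin{equation}\label{eq:out}
\mathbb E\,|B(\sigma)\setminus A^*|\le Cn\,(2/3)^j\le\frac{\eta n}{5}.
\end{equation}
Every element of $A^*\setminus B(\sigma)$ is a neighbor of some $\ell_i$. By Lemma \ref{lem:graph}(iii), the expected number of neighbors of $\ell_i$ in $A^*$ is at most $16C\eps n^2/|A^*|\le32C\eps n$. Hence
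\begin{equation}\label{eq:in}
\mathbb E\,|A^*\setminus B(\sigma)|\le32jC\eps n.
\end{equation}
The last term of \eqref{eq:three} is at most $10\eps n\le jC\eps n$. With \eqref{eq:out} and \eqref{eq:in}, this gives
\[\mathbb E\,|A\sd B(\sigma)|\le\frac{\eta n}{5}+33jC\eps n\le\Bigl(\frac15+\frac{33}{700}\Bigr)\eta n<\frac{\eta n}{4}.\]
By Markov's inequality, at least half of the sequences in $(A^*)^j$ are fingerprints of $A$. Their number is at least
\[\tfrac12(1-10\eps)^jn^j\ \ge\ \tfrac12(1-10j\eps)\,n^j\ \ge\ \tfrac14n^j,\]
as claimed.

If two covers have a common fingerprint, their symmetric difference has size at most $\eta n$. So the sets of fingerprints of $A_1,\dots,A_K$ are pairwise disjoint. There are at most $(Cn)^j$ sequences altogether, whence $Kn^j/4\le(Cn)^j$.
\end{proof}

\begin{remark}
The bound $4C^j$ does not grow as $\eps$ tends to zero. This is the feature that we use in the next section.
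\end{remark}

\section{From covers to nodes}

We now turn to $GC_n$ sets and prove the Main Theorem. We need to bound the number of nodes whose covers are close to a given one. Closeness alone gives no bound (Example \ref{ex:natural}). In a level set, however, all the covers close to $A_p$ contain one fixed large subset of $A_p$. We can then apply the following dimension count, which is standard in the literature on $GC_n$ sets; compare \cite{CG,HVV}.

\begin{lemma}\label{lem:share}
Let $X$ be a $GC_n$ set and let $R$ be a set of $n-b$ lines, with $0\le b\le n$. Then $R\subset A_p$ for at most $\binom{b+2}{2}$ nodes $p$.
\end{lemma}

\begin{proof}
Let $g$ be the product of the equations of the lines of $R$. The forms $f_p/g$, for the nodes $p$ in question, are linearly independent and have degree $b$.
\end{proof}

\begin{proposition}\label{prp:local}
Let $X$ be an $\eps$-level $GC_n$ set, and let $p\in X$. Then at most $32\eps^2n^2$ nodes $p'$ satisfy $|A_p\sd A_{p'}|\le n/2$.
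\end{proposition}

\begin{proof}
Throughout the proof, ``simple'' means simple for $A_p$. Let $R$ be the set of lines of $A_p$ that contain more than $n/4+1$ simple nodes, and put $b=n-|R|$.

First we show that $b$ is small. At most $e(A_p)$ nodes lie on two or more lines of $A_p$. By \eqref{eq:excess}, the number of simple nodes is therefore at least
\[N-1-e(A_p)\ \ge\ \frac{n^2}{2}+3n-\eps n^2 .\]
On the other hand, by \eqref{eq:level} applied to $R$, this number is at most
\[b\Bigl(\frac n4+1\Bigr)+\frac{(n-b)n}{2}+\eps n^2 .\]
Comparing the two bounds and using $b\le n$, we obtain
\[\frac{bn}{4}\le2\eps n^2-3n+b\le2\eps n^2-2n.\]
Thus $b\le8\eps n-8$.

Next, let $|A_p\sd A_{p'}|\le n/2$. Both covers have $n$ elements, so $|A_{p'}\setminus A_p|\le n/4$. We claim that $R\subset A_{p'}$. Suppose that some $\ell\in R$ is not in $A_{p'}$. The line $\ell$ contains more than $n/4$ simple nodes different from $p'$. Each of them lies on a line of $A_{p'}$. That line is not in $A_p$, because the only line of $A_p$ through a simple node of $\ell$ is $\ell$ itself. Moreover, distinct nodes of $\ell$ require distinct lines. So $|A_{p'}\setminus A_p|>n/4$, a contradiction.

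By Lemma \ref{lem:share}, the number of possible nodes $p'$ is at most
\[\binom{b+2}{2}\le\frac{(8\eps n)^2}{2}=32\eps^2n^2.\qedhere\]
\end{proof}

\begin{example}\label{ex:natural}
Some hypothesis like levelness is needed here. Take $n+2$ lines, no three of them concurrent. Their pairwise intersections form a $GC_n$ set, the natural lattice of \cite{CY}. The cover $A_p$ consists of the $n$ lines that avoid $p$. So $|A_p\sd A_{p'}|\le4$ for \emph{all} nodes $p$ and $p'$. In this example each line of $A_p$ contains only two simple nodes.
\end{example}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every $n\ge1$ and every $GC_n$ set over a field of characteristic zero, more than $cn$ lines contain more than $(\frac12+c)n$ nodes each. For real $GC_n$ sets one can take $c=10^{-16}$.
\end{theorem}

\begin{proof}
Let $j$ be the least integer with $C(2/3)^j\le1/10$, and set
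\[\eps=\min\Bigl\{\frac{1}{1400\,jC},\ \frac{1}{16\,C^{j/2}}\Bigr\}.\]
We prove the statement for any $c$ with $0<c\le\frac23\eps$. Let $X$ be a $GC_n$ set, and call a line \emph{exceptional} if it contains more than $(\frac12+c)n$ nodes. Suppose that at most $cn$ lines are exceptional.

We first check that $X$ is $\eps$-level. Some line contains at least $(n+3)/2$ nodes. If $cn<1$, this line is exceptional, which already contradicts our assumption. So $cn\ge1$. Every line then contains at most $n+1\le(\frac12+c)n+\frac n2$ nodes. For any set $A$ of at most $n$ lines, it follows that
\[\sum_{\ell\in A}k(\ell)\le|A|\Bigl(\frac12+c\Bigr)n+cn\cdot\frac n2\le\frac{|A|\,n}{2}+\frac32cn^2\le\frac{|A|\,n}{2}+\eps n^2 .\]

Now choose a maximal set of nodes $p_1,\dots,p_K$ such that $|A_{p_a}\sd A_{p_b}|>n/2$ for all $a\ne b$. Theorem \ref{thm:covers}, with $\eta=1/2$, gives $K\le4C^j$. By maximality, every node $p$ satisfies $|A_p\sd A_{p_a}|\le n/2$ for some $a$. So Proposition \ref{prp:local} gives
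\[N\le K\cdot32\eps^2n^2\le128\,C^j\eps^2n^2\le\frac{n^2}{2}.\]
This is a contradiction, since $N>n^2/2$.

For $\K=\mathbb R$ we have $C=64$ and $j=16$, as $64\,(2/3)^{16}<0.098$. Then $\eps=2^{-52}$, and $\frac23\eps>10^{-16}$.
\end{proof}

\subsection{Limits of the method}

The constant $c$ is small because the bound $4C^j$ of Theorem \ref{thm:covers} is large: our $c$ is proportional to the inverse square root of that bound. We have not tried to optimize it. The next two examples show that the bound cannot be lowered below $3$, and that in positive characteristic there is no bound at all. Neither example is claimed to be a $GC_n$ set.

\begin{example}\label{ex:three}
Let $\Gamma\subset\PP^2(\mathbb C)$ consist of the $n^2$ points $[x:y:1]$ with $x^n=y^n=1$. Each of the curves
\[x^n=z^n,\qquad y^n=z^n,\qquad x^n=y^n\]
partitions $\Gamma$ into $n$ lines with $n$ points each. Any other line contains at most two points of $\Gamma$, since two distinct circles meet at most twice. Let $X$ consist of $N-1$ random points of $\Gamma$ and of one point off the three curves. For large $n$, by the usual tail bound for sampling without replacement, with high probability every line has at most $n/2+O(\sqrt{n\log n})$ nodes. So $X$ is $\eps$-level with $\eps\to0$, and it has three pairwise disjoint covers.
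\end{example}

\begin{example}
Let $n=q$ be a prime power and let $\K$ be the algebraic closure of $\mathbb F_q$. Let $X$ consist of $N-1$ random points of $\mathbb F_q^2$ and of one point lying on no $\mathbb F_q$-rational line. As in Example \ref{ex:three}, with high probability $X$ is $\eps$-level with $\eps\to0$. Yet the $q+1$ parallel classes of $\mathbb F_q^2$ are pairwise disjoint covers of $X$. Here Lemma \ref{lem:long} fails; it is the only step of our proof that depends on the field.
\end{example}

\end{document}
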